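\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}

\title{Chip firing on Dynkin diagrams and shortest sums of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benkart, Klivans, and Reiner described the superstable and recurrent
configurations for the Cartan matrix of a finite root system in terms of
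minuscule dominant weights. A short proof of their theorem is given here,
starting from the definitions. It rests on two extremal choices: a nearest
point in a coset of the root lattice, and a shortest expression of a vector
as a sum of roots. No result on minuscule weights or on chip firing is
assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro-section}

In chip firing, the rows of an integer matrix $C$ prescribe how chips move
among finitely many nodes. When this process always comes to rest, it singles
out two finite sets of configurations, the \emph{superstable} ones and the
\emph{recurrent} ones. These can seldom be listed explicitly. The main theorem
of Benkart, Klivans, and Reiner \cite[Thm.~1.1]{BKR} lists them for Cartan
matrices, using the half-sum $\varrho$ of the positive roots.

\begin{theorem}
\label{main-theorem}
Let $C$ be the Cartan matrix of a finite crystallographic root system, and let
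$\MM$ consist of $\zero$ and the minuscule dominant weights. Then
\begin{itemize}
\item[{\rm (i)}] the set of superstable configurations is $\MM$;
\item[{\rm (ii)}] the set of recurrent configurations is
$\{\varrho-\lambda : \lambda \in \MM\}$.
\end{itemize}
\end{theorem}

Two proofs appear in \cite{BKR}, where the root system is taken to be
irreducible. The first recognizes (i) as the classical description of the
minimal dominant weights, which it quotes from exercises in Bourbaki
\cite{Bourbaki} and Humphreys \cite{Humphreys} and from Stembridge
\cite[\S1.2]{Stembridge}. (For later accounts, see Etingof \cite[\S30]{Etingof}
and Geck \cite[\S4.2]{Geck}.) It then obtains (ii) from the duality theorem of
Guzm\'an and Klivans for $M$-matrices \cite[Thms.~4.14, 4.15]{GK}. The second
builds toppling sequences from the highest root and the highest short root.
To conclude, it needs a burning criterion, the uniqueness of the recurrent
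configuration in each coset, and a count of the minuscule dominant weights.
Galashin, Hopkins, McConville, and Postnikov \cite{GHMP} later exhibited this
game as a limit of their interval-firing processes.

The proof given here assumes none of these results. It makes no use of Weyl
group orbits, highest roots, the nonnegativity of $C^{-1}$, or the confluence
of toppling. Once the standard notation is in place, it needs one fact about
root systems: two roots at an obtuse angle add up to a root.

Section~\ref{chip-section} contains the chip-firing definitions.
Section~\ref{root-section} proves, in a few lines each, that every coset of
the root lattice in the weight lattice meets $\MM$, and that an element of
$\MM$ lies below every dominant weight in its coset. Both parts of
Theorem~\ref{main-theorem} are deduced from these two statements in
Section~\ref{Cartan-section}. The sources of the individual ideas are given in
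Remarks~\ref{classical-remark} and \ref{duality-remark}.

For completeness, Section~\ref{McKay-section} adds a direct proof of the second
main result of \cite{BKR}. It plays no part in the proof of
Theorem~\ref{main-theorem}.

\begin{theorem}[{\cite[Thm.~1.2]{BKR}}]
\label{McKay-theorem}
Every faithful complex representation of a finite group has an
avalanche-finite McKay-Cartan matrix.
\end{theorem}

\section{Chip configurations and toppling}
\label{chip-section}

Let $\NN=\{0,1,2,\ldots\}$, and let $C=(c_{ij})$ in $\ZZ^{\ell\times\ell}$ have
$c_{ij}\leq 0$ for $i\neq j$. Inequalities between vectors are read
coordinatewise. A \emph{configuration} is a vector $v$ in $\NN^\ell$. If
$v_i\geq c_{ii}$, then node $i$ may \emph{topple}, which subtracts row $i$ of
$C$ from $v$ and yields another configuration. If no node may topple, then $v$
is \emph{stable}. The matrix $C$ is \emph{avalanche-finite} if topplings lead
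from each configuration to a stable one.

\begin{definition}
\label{chip-definition}
A configuration $u$ is \emph{superstable} if the only $z$ in $\NN^\ell$ with
$u-C^tz\geq\zero$ is $z=\zero$. A configuration is \emph{recurrent} if it is
stable and can be reached by topplings from some $w$ having $w_i\geq c_{ii}$
for all $i$.
\end{definition}

These are the definitions in \cite[Defn.~2.11, Prop.~2.9(c)]{BKR} and
\cite[Defns.~4.3, 4.10]{GK}. Another common definition of recurrence is treated
in Remark~\ref{byproducts-remark}.

\section{Root systems and minuscule weights}
\label{root-section}

\subsection{Basic notation}

Everything in this subsection can be found in
\cite[\S\S9, 10, 13]{Humphreys}. Let $\Phi$ be a finite, reduced,
crystallographic root system in a Euclidean space with inner product
$(\cdot,\cdot)$. Fix simple roots $\alpha_1,\ldots,\alpha_\ell$, with positive
roots $\Phi_+$, and write $\beta^\vee=2\beta/(\beta,\beta)$. The \emph{Cartan
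matrix} has entries $c_{ij}=(\alpha_i,\alpha_j^\vee)$, so that $c_{ii}=2$ and
$c_{ij}\leq0$ for $i\neq j$. Put
$$
Q=\sum_{i=1}^\ell\ZZ\alpha_i,\qquad
Q_+=\sum_{i=1}^\ell\NN\alpha_i,\qquad
P=\{x:(x,\beta^\vee)\in\ZZ\text{ for all }\beta\in\Phi\}.
$$
The coordinates $x_i:=(x,\alpha_i^\vee)$ identify the \emph{weight lattice} $P$
with $\ZZ^\ell$. Under this identification,
\begin{itemize}
\item configurations are the \emph{dominant weights}, that is, the $u$ in $P$
with $(u,\beta^\vee)\geq0$ for all $\beta\in\Phi_+$;
\item $C^tz=\sum_i z_i\alpha_i$, and toppling node $i$ subtracts $\alpha_i$;
\item $\varrho=[1,\ldots,1]^t$, so a configuration $v$ is stable exactly when
$\varrho-v$ is dominant.
\end{itemize}
We will use the following fact \cite[Lemma~9.4]{Humphreys}:
\begin{equation}
\label{obtuse}
\text{if $\alpha,\beta\in\Phi$ and $(\alpha,\beta)<0$, then
$\alpha+\beta\in\Phi\cup\{\zero\}$.}
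\end{equation}
Indeed, unless $\beta=-\alpha$, the negative integers $(\alpha,\beta^\vee)$ and
$(\beta,\alpha^\vee)$ have product less than $4$. One of them is then $-1$, and
$\alpha+\beta$ is the reflection of one root in the hyperplane orthogonal to
the other.

\subsection{Nearest points and shortest sums}

A weight $\lambda$ is \emph{minuscule} if $|(\lambda,\beta^\vee)|\leq1$ for all
roots $\beta$. Hence the set appearing in Theorem~\ref{main-theorem} is
$$
\MM=\{\lambda\in P:(\lambda,\beta^\vee)\in\{0,1\}\text{ for all }
\beta\in\Phi_+\}.
$$

\begin{proposition}
\label{nearest-prop}
Every coset of $Q$ in $P$ contains an element of $\MM$.
\end{proposition}

\begin{proof}
Let $\xi$ be a positive multiple of $\varrho$ so small that
$0<(\xi,\beta^\vee)<1$ for all $\beta\in\Phi_+$. Choose a point $\lambda$ of
the coset nearest to $\xi$. For $\beta\in\Phi_+$, both $\lambda\pm\beta$ lie in
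the coset, so
$$
0\leq\Vert\lambda\pm\beta-\xi\Vert^2-\Vert\lambda-\xi\Vert^2
=(\beta,\beta)\bigl(1\pm(\lambda-\xi,\beta^\vee)\bigr).
$$
Thus the integer $(\lambda,\beta^\vee)$ differs from $(\xi,\beta^\vee)$ by at
most $1$, and must be $0$ or $1$.
\end{proof}

\begin{proposition}
\label{shortest-prop}
If $\lambda\in\MM$ and $u$ is a dominant weight in $\lambda+Q$, then
$u-\lambda\in Q_+$.
\end{proposition}

\begin{proof}
Write $u-\lambda=\beta_1+\cdots+\beta_k$ as a sum of roots, of either sign and
with repetition allowed, with $k\geq0$ as small as possible. Then
$(\beta_i,\beta_j)\geq0$ for all $i,j$, since otherwise \eqref{obtuse} would
shorten the sum. For each $j$, it follows that
$$
(u,\beta_j^\vee)=(\lambda,\beta_j^\vee)+\sum_{i=1}^k(\beta_i,\beta_j^\vee)
\geq-1+(\beta_j,\beta_j^\vee)=1.
$$
As $u$ is dominant, every $\beta_j$ is a positive root.
\end{proof}

\begin{remark}
\label{classical-remark}
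The statements of these two propositions are classical; see
\cite[\S1.2]{Stembridge}. The devices in their proofs are also familiar in
other settings. The first reflects the relation between alcoves and Voronoi
cells of root lattices, for which see Conway and Sloane \cite[Ch.~21]{CS}.
Measuring distance from $\xi$ in place of $\zero$ makes the nearest point
dominant as well as minuscule. That a shortest sum of roots contains no obtuse
pair is folklore, and the lengths of such sums are studied by Chiriv\`i
\cite{Chirivi}. Allowing roots of both signs shows in one step that $\lambda$
is the \emph{least} dominant weight in its coset, so minimality and uniqueness
need no separate arguments.
\end{remark}

\section{Superstable and recurrent configurations of a Cartan matrix}
\label{Cartan-section}

We recall the statement to be proved.

\medskip
\noindent
{\bf Theorem~\ref{main-theorem}.}
{\it For the Cartan matrix of $\Phi$,
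\begin{itemize}
\item[{\rm (i)}] the set of superstable configurations is $\MM$;
\item[{\rm (ii)}] the set of recurrent configurations is
$\{\varrho-\lambda : \lambda \in \MM\}$.
\end{itemize}}

\begin{proof}[Proof of {\rm (i)}]
By definition, a dominant weight $u$ is superstable when the only
$\eta\in Q_+$ with $u-\eta$ dominant is $\eta=\zero$.

Suppose $u$ is superstable. Proposition~\ref{nearest-prop} gives
$\lambda\in\MM$ in its coset, and $\eta:=u-\lambda$ lies in $Q_+$ by
Proposition~\ref{shortest-prop}. Hence $u=\lambda$. Conversely, suppose
$\lambda\in\MM$ and $\lambda-\eta$ is dominant, with $\eta\in Q_+$.
Proposition~\ref{shortest-prop} gives $-\eta\in Q_+$, so $\eta=\zero$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
We claim that for any configuration of the form
\begin{equation}
\label{form}
w=\varrho-\lambda+\sum_{j=1}^\ell z_j\alpha_j,
\qquad\lambda\in\MM,\quad z\in\NN^\ell,
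\end{equation}
every maximal sequence of topplings is finite and ends at $\varrho-\lambda$. If
$z_i=0$, then $w_i\leq1+\sum_{j\neq i}z_jc_{ji}\leq1$, and node $i$ cannot
topple. A toppling therefore lowers some positive $z_i$ by one, preserving the
form \eqref{form}. So the process stops, at a stable $w$ of this form. There
$\varrho-w=\lambda-\sum_jz_j\alpha_j$ is dominant, and (i) forces $z=\zero$.
This proves the claim.

Now take any $w\geq\varrho$, and any $\lambda\in\MM$ in the coset
$\varrho-w+Q$; one exists by Proposition~\ref{nearest-prop}. The weight
$(w-\varrho)+\lambda$ is dominant and lies in $Q$. It therefore lies in $Q_+$,
by Proposition~\ref{shortest-prop} applied to $\zero\in\MM$. Thus $w$ has the
form \eqref{form}, and it stabilizes to $\varrho-\lambda$.

The recurrent configurations are the stabilizations of the $w\geq2\varrho$, so
each is $\varrho-\lambda$ for some $\lambda\in\MM$. Every $\lambda\in\MM$
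occurs: take $w=3\varrho-\lambda\geq2\varrho$, and note that
$\lambda\in\varrho-w+Q$ because $2\varrho$ is a sum of roots.
\end{proof}

\begin{example}
In type $\mathsf{C}_2$, the simple roots have coordinates $\alpha_1=[2,-1]^t$
and $\alpha_2=[-2,2]^t$, and $\MM=\{\zero,\lambda\}$ with $\lambda=[1,0]^t$.
For $w=[2,2]^t$, a shortest sum of roots expressing $w-\varrho+\lambda$ is
$$
[2,1]^t=(2\alpha_1+\alpha_2)+(\alpha_1+\alpha_2).
$$
So $z=[3,2]^t$ in \eqref{form}, and node $1$ must topple three times and node
$2$ twice:
$$
[2,2]^t\xrightarrow{\,1\,}[0,3]^t\xrightarrow{\,2\,}[2,1]^t
\xrightarrow{\,1\,}[0,2]^t\xrightarrow{\,2\,}[2,0]^t
\xrightarrow{\,1\,}[0,1]^t=\varrho-\lambda.
$$
\end{example}

\begin{remark}
\label{duality-remark}
The argument for the claim about \eqref{form} is the one Guzm\'an and Klivans
use for one direction of their duality \cite[Thm.~4.14]{GK}, specialized to
$c_{ii}=2$. For a general $M$-matrix they also need $C^{-1}$ to be nonnegative,
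and their converse needs either a least action principle or the uniqueness of
recurrent configurations in a coset. These steps disappear here, because
Propositions~\ref{nearest-prop} and \ref{shortest-prop} put \emph{every}
$w\geq\varrho$ in the form \eqref{form}.
\end{remark}

\begin{remark}
\label{byproducts-remark}
The proof did not assume that $C$ is avalanche-finite, and it yields this fact:
a toppling sequence valid from $v$ is also valid from $v+\varrho$, and so is
finite.

One may instead call a configuration $v$ recurrent when $v+p$ stabilizes to $v$
for some $p$ with all coordinates positive \cite[Prop.~2.9(a)]{BKR}. The same
proof covers this definition, since then $v+p\geq\varrho$, and since
$p=2\varrho$ works for $v=\varrho-\lambda$.
\end{remark}

\section{McKay-Cartan matrices}
\label{McKay-section}

Let $\gamma:G\hookrightarrow\GL_n(\CC)$ be a faithful representation of a
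finite group with identity $e$, and let $\chi_\gamma$ be its character. List
the irreducible characters as $\chi_0,\chi_1,\ldots,\chi_\ell$, with $\chi_0$
trivial, and write
$$
\delta_i=\chi_i(e),\qquad
\chi_\gamma\cdot\chi_i=\sum_{j=0}^\ell m_{ij}\chi_j.
$$
The \emph{McKay-Cartan matrix} $C$ has entries $c_{ii}=n-m_{ii}$ and
$c_{ij}=-m_{ij}$ for $i\neq j$, where $1\leq i,j\leq\ell$.

In \cite{BKR}, Theorem~\ref{McKay-theorem} is derived from a semidefiniteness
result of Steinberg and criteria for $M$-matrices. The proof below combines the
usual termination argument for a digraph with a sink (see \cite{HLMPPW}) with
Brauer's proof \cite{Brauer} of Burnside's theorem on tensor powers. The link
with tensor powers is not new: Grinberg, Huang, and Reiner
\cite[Prop.~6.12]{GHR} use it to extend the theorem to Hopf algebras.

\begin{proof}[Proof of Theorem~\ref{McKay-theorem}]
Evaluating $\chi_\gamma\cdot\chi_i$ at $e$ gives
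$\sum_{j=1}^\ell c_{ij}\delta_j=m_{i0}$. So toppling node $i$ lowers the
nonnegative integer $\sum_{j=1}^\ell\delta_jv_j$ by $m_{i0}\geq0$, and the
coordinates of $v$ stay bounded.

Suppose some toppling sequence is infinite, and let
$S\subseteq\{1,\ldots,\ell\}$ be the nonempty set of nodes that topple
infinitely often. Let $i\in S$ and $m_{ij}>0$. Then $j\neq0$, since the integer
above cannot drop infinitely often. Moreover $j\in S$, since otherwise $v_j$
would grow without bound. Hence the complex span $U$ of $\{\chi_i:i\in S\}$ is
closed under multiplication by $\chi_\gamma$, and so under multiplication by
$$
f=\prod_{g\neq e}\bigl(\chi_\gamma-\chi_\gamma(g)\chi_0\bigr).
$$
This function vanishes away from $e$. Also $f(e)\neq0$, because
$\chi_\gamma(g)\neq n$ for $g\neq e$ by faithfulness. For $i\in S$, the element
$f\chi_i$ of $U$ thus has inner product $f(e)\delta_i/|G|\neq0$ with $\chi_0$.
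But $U$ is orthogonal to $\chi_0$, a contradiction.
\end{proof}

\begin{remark}
When $\gamma(G)\subset\SL_n(\CC)$, a short determinant computation
\cite[Thm.~1.3]{BKR} maps $\ZZ^\ell/C^t\ZZ^\ell$ onto the group $\widehat{G}$
of one-dimensional characters. That this map is bijective for $n=2$
\cite[Thm.~1.4]{BKR} can be seen from Proposition~\ref{nearest-prop}. For
$G\neq\{e\}$, the McKay correspondence \cite{McKay} says that $C$ is the Cartan
matrix of a simply-laced root system in which $\sum_{i\geq1}\delta_i\alpha_i$
is a root. Pairing with its coroot shows that a nonzero element of $\MM$ is a
unit vector at a node with $\delta_i=1$. Hence
$|\ZZ^\ell/C^t\ZZ^\ell|=|P/Q|\leq|\MM|\leq|\widehat{G}|$.
\end{remark}

\end{document}
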